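\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\caS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}

\title{Asymptotic Localization in the Bose-Hubbard Model\\ by Time Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bols and De Roeck that energy transport in the Bose-Hubbard chain is smaller than any power of the inverse particle density. We work in a window of fixed length and show that local observables do not spread across it for polynomially long times. Averaging the energy of half the window over time then expresses the current as a time derivative plus a small remainder, and the many-body Nekhoroshev estimate follows. The construction of approximately invariant resonant zones, on which the original proof rests, is replaced by one elementary lemma about lattice paths.
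\end{abstract}

\section{Introduction}

\subsection{Asymptotic localization without disorder}

Strong disorder can suppress transport in interacting quantum systems \cite{BAA,Imbrie}. In a translation-invariant chain of anharmonic oscillators, thermal fluctuations of the frequencies can play the part of the disorder. The resulting localization is not expected to last forever \cite{DHscenario}, but it can hold to every order of perturbation theory. It is then called \emph{asymptotic}.

De Roeck and Huveneers proved asymptotic localization for classical chains \cite{DHclassical}, and for bosons whose on-site energy grows faster than the square of the occupation number \cite{DHquantum}. Bols and De Roeck \cite{BD} treated the Bose-Hubbard chain at density of order $\mu^{-1}\gg1$. This is the borderline case, because the amplitude of a typical hop and its energy cost are both of order $\mu^{-1}$. We give a simpler proof of the two theorems of \cite{BD}.

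\subsection{Moving resonances}

Perturbation theory removes the hopping except at rare resonant spots. The difficulty is that the dynamics changes the occupation numbers, and with them the positions of these spots.

Following \cite{DHclassical}, the proof in \cite{BD} splits the Hamiltonian at a resonance-free bond that depends on the configuration. The rule that selects this bond must itself be almost conserved. To achieve this, the authors build a hierarchy of flattened cylinders around the multiple resonances, smooth their indicator functions, assemble these into a partition of unity, and control the set on which invariance fails.

Our proof needs none of these objects. We define the two operators in the decomposition of the current by an explicit time average. A resonance-free stretch of the chain is used only to show that a commutator annihilates a given basis vector. The stretch can therefore be chosen separately for each vector, and the choice need not be smooth or conserved.

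\subsection{Relation to earlier work}

The normal form of Section \ref{sec:normal} is that of \cite{BD}, including the smooth cut-off and the observation that every commutator gains a small factor. We prove it again in a shorter form, which is possible because we need it only in a fixed volume. Connected components of a graph of resonances appear in \cite{DHquantum}. Lemma \ref{lem:path} is a bounded-step version of the confinement argument of Nekhoroshev \cite{Nekh} and of Bourgain's cluster separation lemma \cite{Bourgain}; see also \cite{BM,BL}.

When the potential is fixed, non-resonant regions have been used to prove slow transport \cite{Huveneers,DHMP} and slow spreading of operators \cite{MLL,Sun}. Time averages of local operators were used to build integrals of motion in \cite{CKVA}, and were related to slow light cones in \cite{KCA}. Our contribution is to reduce the theorems of \cite{BD} to a light-cone bound in fixed volume, and to prove that bound directly. No result of the cited papers is assumed.

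\section{Model and Results}

\subsection{Model}

For odd $N\ge1$ let $\Z_N=\{x\in\Z:|x|\le (N-1)/2\}$. Each site carries a copy of $\ell^2(\N)$, where $\N=\{0,1,\dots\}$, with bosonic operators $a_x,a_x^*$ and number operator $\hat N_x=a_x^*a_x$. The occupation basis $|\eta\rangle$ is labelled by \emph{configurations} $\eta\in\N^{\Z_N}$. We fix $g\in\R$ and set
\[
H=\sum_{x\in\Z_N}H_x,\qquad H_x=\hat N_x^2+gV_x,\qquad V_x=a_x^*a_{x+1}+a_xa_{x+1}^*,
\]
with $V_x=0$ unless both $x$ and $x+1$ belong to $\Z_N$. We write $Q(t)=e^{itH}Qe^{-itH}$, and $H_I=\sum_{x\in I}H_x$ for an interval $I\subset\Z_N$. The energy current from $x$ to $x+1$ is
\[
J_x=i[H,H_{>x}],\qquad H_{>x}=\sum_{y\in\Z_N,\ y>x}H_y .
\]
An operator is \emph{supported} in a set of sites if it acts as the identity on all other tensor factors.

\subsection{States and norms}

For $0<\mu\le1$, the infinite-temperature state with chemical potential $\mu$ is
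\[
\omega(Q)=\frac{\Tr\,(e^{-\mu\sum_x\hat N_x}Q)}{\Tr\, e^{-\mu\sum_x\hat N_x}}
=\sum_\eta\Prob(\eta)\langle\eta|Q|\eta\rangle,
\qquad \Prob(\eta)=\prod_x(1-e^{-\mu})e^{-\mu\eta_x}.
\]
Under $\Prob$ the occupation numbers are independent, each value of $\eta_x$ has probability at most $\mu$, and $\Prob(\mu\eta_x\ge s)\le e^{-s}$ for $s\geq0$.

Every operator that we exponentiate or estimate conserves the total particle number. It is thus a direct sum of finite matrices, one for each number of particles. Products, exponentials and integrals are taken block by block, and a direct sum of Hermitian matrices is self-adjoint on its natural domain. We use the norm
\[
\|Q\|_\omega=\omega(Q^*Q)^{1/2}=\Big(\sum_\eta\Prob(\eta)\,\big\|Q|\eta\rangle\big\|^2\Big)^{1/2}.
\]
In each block $\omega$ is a multiple of the trace. Hence $\omega$ vanishes on commutators of such operators, and both $\omega$ and $\|\cdot\|_\omega$ are invariant under conjugation by number-conserving unitaries.

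\subsection{Results}

The following are Theorems 1 and 2 of \cite{BD}. The constants $C_n$ depend only on $n$ and $g$.

\begin{theorem}\label{thm:nekh}
For each $n\ge1$ there is $C_n<\infty$ such that, for all $N$, all intervals $I\subset\Z_N$ and all $0<\mu\le1$,
\[
\omega\big((H_I(t)-H_I(0))^2\big)\le C_n\mu^{-4}\qquad\text{whenever}\quad 0\le t\le\mu^{-n}.
\]
\end{theorem}

\begin{theorem}\label{thm:current}
For each $n\ge1$ there is $C_n<\infty$ such that, for all $N$, all $x\in\Z$ and all $0<\mu\le1$, there are self-adjoint operators $U_x,G_x$ supported in $[x-C_n,x+C_n]$ with
\[
J_x=i[H,U_x]+\mu^{n+1}G_x
\]
and
\[
\omega(U_x)=\omega(G_x)=0,\qquad \omega(U_x^2)\le C_n\mu^{-4},\qquad\omega(G_x^2)\le C_n .
\]
\end{theorem}

We deduce both from a bound on commutators in a fixed finite interval $\Lambda\subset\Z$. We allow some bonds to be switched off, and consider
\begin{equation}\label{eq:HLambda}
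H_\Lambda=D+V,\qquad D=\sum_{x\in\Lambda}\hat N_x^2,\qquad V=\sum_{x,\,x+1\in\Lambda}g_xV_x,\qquad g_x\in\{0,g\}.
\end{equation}
Let $\tau_t(Q)=e^{itH_\Lambda}Qe^{-itH_\Lambda}$. A \emph{scaled polynomial} is a number-conserving polynomial in the operators $\sqrt\mu\,a_x$ and $\sqrt\mu\,a_x^*$ whose degree and coefficients are bounded uniformly in $\mu$.

\begin{theorem}\label{thm:cone}
For each $k\ge1$ there is an integer $\ell=\ell(k)\geq1$, independent of $\Lambda$, with the following property. If $X$ and $Y$ are scaled polynomials in the variables of two subintervals of $\Lambda$ at distance at least $\ell$, then
\[
\big\|[\tau_t(X),Y]\big\|_\omega\le C\mu^k(1+|t|)\qquad\text{for all }t\in\R\text{ and }0<\mu\le1 .
\]
The constant $C$ may depend on $k,H_\Lambda,X,Y$, but not on $t$ or $\mu$.
\end{theorem}

\section{Outline of the proof}

Put
\[
\ep=\mu^{1/3},\qquad K=\ep^{-2}.
\]
A change of configuration is resonant if it changes $D$ by at most $K$. The scale $K$ is chosen so that both the expansion parameter $1/(\mu K^2)$ and the probability $\mu K$ of a given resonance equal $\ep$.

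In Section \ref{sec:normal} we conjugate $H_\Lambda$, up to an error of order $\ep^{m-3}$, to a Hamiltonian that makes only resonant moves of spatial range at most $m$. This range does not depend on $\Lambda$. All other constants may, so no estimate has to be uniform in the volume.

In Section \ref{sec:geometry} we show that a sequence of resonant moves, however long, changes the configuration by at most $CK$. A stretch of the chain that is far from resonance at the start therefore stays non-resonant, and no operator spreads through it. A given stretch fails to have this property with probability $O(\ep)$, and disjoint stretches fail independently. This gives Theorem \ref{thm:cone}.

In Section \ref{sec:current} we take a window around $x$ and let $F$ be the energy of its right half. We define $U_x$ as $F$ minus its average over a long time $T$ under the dynamics of the window. The remainder has two parts. One is of size $\|F\|_\omega/T$. The other comes from the bonds joining the window to the rest of the chain, and is small by Theorem \ref{thm:cone}.

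\section{The resonant normal form}\label{sec:normal}

In this section and the next, $\Lambda$ and $H_\Lambda$ are fixed, and configurations belong to $\N^\Lambda$. Constants $C$ never depend on $\mu$, on $t$ or on a configuration. We write $|\cdot|$ for the Euclidean norm, so that $D|\eta\rangle=|\eta|^2|\eta\rangle$.

\subsection{Preliminary definitions}

For a number-conserving operator $Q$, we write $Q=O(s)$ if, for every $M\ge0$, its $M$-particle block has operator norm at most $Cs(1+\mu M)^C$. Such bounds multiply under products and are preserved by number-conserving unitary conjugations. The moments of $\mu\eta_x$ are bounded uniformly in $\mu$, so the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:norm}
Q=O(s)\quad\Longrightarrow\quad \|Q\|_\omega\le Cs\,\Prob\big(\{\eta:Q|\eta\rangle\ne0\}\big)^{1/4}\le Cs .
\end{equation}

A \emph{letter} is an operator of one of two kinds.
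\begin{enumerate}
\item $b_x=\sqrt\mu\,a_x$ or $b_x^*$. Its support is $\{x\}$.
\item $f(\ep^2\rho\cdot\hat N)$, where $\rho\in\Z^\Lambda$, $\rho\cdot\hat N=\sum_x\rho_x\hat N_x$, and $f:\R\to\mathbb C$ is smooth. The function $f$ may depend on $\mu$, but $f$ and each of its derivatives must be bounded uniformly in $\mu$. The support is $\{x:\rho_x\ne0\}$. The case $\rho=0$ gives all uniformly bounded scalars.
\end{enumerate}
A \emph{word} $w$ is a finite product of letters, and its support is the union of their supports. Its \emph{shift} is the vector $\sigma\in\Z^\Lambda$ for which $\sigma_x$ is the number of letters $b_x^*$ minus the number of letters $b_x$. Thus $w|\eta\rangle$ is zero or a multiple of $|\eta+\sigma\rangle$. The shift vanishes outside the support, and a word with zero shift is diagonal. We call $w$ \emph{resonant} if
\[
w|\eta\rangle\ne0\quad\Longrightarrow\quad\big||\eta+\sigma|^2-|\eta|^2\big|\le K .
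\]

Let $\caS_j$ be the space of finite sums of words that have $\sum_x\sigma_x=0$ and a support of diameter at most $j$, and let $\caS=\bigcup_j\caS_j$. In such a sum, only $\ep$ and the functions $f$ vary with $\mu$; the list of words is otherwise fixed. Scaled polynomials belong to $\caS$, and every element of $\caS$ is $O(1)$.

\begin{lemma}\label{lem:comm}
For words $w,w'$ with shifts $\sigma,\sigma'$, the operator $\ep^{-2}[w,w']$ is a sum of words with shift $\sigma+\sigma'$, supported in the union of the two supports. It vanishes if the supports are disjoint. In particular, $\ep^{-2}[\caS_i,\caS_j]\subset\caS_{i+j}$.
\end{lemma}

\begin{proof}
By the Leibniz rule it is enough to consider two letters. Up to the order of the factors, the only non-zero commutators are $[b_x,b_x^*]=\ep^3$ and
\[
[f(\ep^2\rho\cdot\hat N),b_x^*]=\ep^2\,b_x^*\,f_+(\ep^2\rho\cdot\hat N),\qquad
[f(\ep^2\rho\cdot\hat N),b_x]=\ep^2\,b_x\,f_-(\ep^2\rho\cdot\hat N),
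\]
where $f_\pm(s)=\ep^{-2}\big(f(s\pm\ep^2\rho_x)-f(s)\big)$. By the mean value theorem, $f_\pm$ and each of its derivatives are bounded uniformly in $\mu$.
\end{proof}

\begin{lemma}\label{lem:homological}
For each Hermitian $X\in\caS_j$ there is an anti-Hermitian $A\in\caS_j$ such that $X+\ep^2[A,D]$ is a sum of resonant words in $\caS_j$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth, real, even function that equals $1$ near $0$ and vanishes outside $[-1,1]$. Then $\phi(s)=(1-\chi(s))/s$ is smooth and odd, and it is bounded together with each of its derivatives. Define
\[
\langle\eta'|A|\eta\rangle=\phi\big(\ep^2(|\eta'|^2-|\eta|^2)\big)\,\langle\eta'|X|\eta\rangle .
\]
Since $\phi$ is real and odd, $A$ is anti-Hermitian. A word $w$ of $X$ with shift $\sigma$ contributes
\[
w\,\phi\big(2\ep^2\sigma\cdot\hat N+\ep^2|\sigma|^2\big)\ \text{ to }A,\qquad
w\,\chi\big(2\ep^2\sigma\cdot\hat N+\ep^2|\sigma|^2\big)\ \text{ to }X+\ep^2[A,D].
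\]
Both are words with the same shift and support as $w$, and the second is resonant.
\end{proof}

\subsection{Change of basis}

\begin{proposition}\label{prop:normal}
For each $m\ge1$ there are an anti-Hermitian $A\in\ep^{-1}\caS_m$ and a Hermitian $Z$, with $\mu Z$ a sum of resonant words in $\caS_m$, such that the following hold.
\begin{enumerate}
\item $e^AH_\Lambda e^{-A}=D+Z+O(\ep^{m-3})$.
\item For $X\in\caS$ we have $e^AXe^{-A}=\widetilde X+O(\ep^{m})$, where $\widetilde X\in\caS$ and each word of $\widetilde X$ is supported within distance $m^2$ of the support of a word of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Taylor's formula, with $\ad_A=[A,\cdot\,]$:
\begin{equation}\label{eq:taylor}
e^AQe^{-A}=\sum_{r=0}^m\frac{\ad_A^rQ}{r!}+\int_0^1\frac{(1-s)^m}{m!}\,e^{sA}\big(\ad_A^{m+1}Q\big)e^{-sA}\,\dd s .
\end{equation}
Let $A\in\ep^{-1}\caS_m$ be anti-Hermitian. By Lemma \ref{lem:comm}, $\ad_A$ maps $\caS$ into $\ep\caS$ and enlarges supports by a distance at most $m$. Since $e^{sA}$ is unitary, the second claim holds for any such $A$, with $\widetilde X=\sum_{r\le m}\ad_A^rX/r!$.

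For the first claim, write $\ep^4H_\Lambda=\ep^4D+\ep v$, where $v=\mu V\in\caS_1$. We look for
\[
A=\sum_{j=1}^m\ep^{j-2}A_j,
\]
where $A_j\in\caS_j$ is anti-Hermitian and $B_j:=\ep^2[A_j,D]$ also belongs to $\caS_j$. The map $\delta_j=\ep^{-2}\ad_{A_j}$ sends Hermitian elements of $\caS_i$ to Hermitian elements of $\caS_{i+j}$, and
\[
\ad_A=\sum_{j=1}^m\ep^j\delta_j,\qquad \ad_A(\ep^4D)=\sum_{j=1}^m\ep^jB_j .
\]
Insert these expressions in \eqref{eq:taylor} with $Q=\ep^4H_\Lambda$ and collect the explicit powers of $\ep$. As $\ad_A^{m+1}Q\in\ep^{m+1}\caS$, we get
\[
e^A\,\ep^4H_\Lambda\,e^{-A}=\ep^4D+\sum_{j=1}^m\ep^j(B_j+X_j)+O(\ep^{m+1}).
\]
Here $X_1=v$. For $j\ge2$, $X_j$ is a fixed real linear combination of the terms
\[
\delta_{j_1}\cdots\delta_{j_r}v\quad(1+j_1+\dots+j_r=j),\qquad
\delta_{j_1}\cdots\delta_{j_r}B_{j_0}\quad(j_0+j_1+\dots+j_r=j),
\]
with $r\ge1$. Thus $X_j$ is a Hermitian element of $\caS_j$ that depends only on $A_1,\dots,A_{j-1}$.

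We can therefore choose $A_1,\dots,A_m$ in turn, applying Lemma \ref{lem:homological} to $X_j$ at step $j$. Then $B_j+X_j$ is a sum of resonant words in $\caS_j$, and in particular $B_j\in\caS_j$ as required. Take $Z=\sum_{j=1}^m\ep^{j-4}(B_j+X_j)$.
\end{proof}

\section{Confinement of Resonances}\label{sec:geometry}

\subsection{Resonant paths}

\begin{lemma}\label{lem:path}
For each $R\ge1$ there is $C_0=C_0(R,|\Lambda|)$ such that the following holds for all $K\ge1$. If $\zeta_0,\dots,\zeta_q\in\Z^\Lambda$ satisfy
\begin{equation}\label{eq:link}
|\zeta_{i+1}-\zeta_i|\le R,\qquad\big||\zeta_{i+1}|^2-|\zeta_i|^2\big|\le K\qquad(0\le i<q),
\end{equation}
then $|\zeta_q-\zeta_0|\le C_0K$.
\end{lemma}

\begin{proof}
Let $\sigma_i=\zeta_{i+1}-\zeta_i$. Since $|\zeta_{i+1}|^2-|\zeta_i|^2=2\sigma_i\cdot\zeta_i+|\sigma_i|^2$, we have
\begin{equation}\label{eq:dot}
|\sigma_i\cdot\zeta_i|\le R^2K .
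\end{equation}
Let $E$ be the linear span of the steps $\sigma_i$ and $\Pi$ the orthogonal projection onto $E$. We use induction on $\dim E\le|\Lambda|$, the case $\dim E=0$ being trivial. Suppose that the claim holds, with a constant $c$, for all paths whose steps span a space of smaller dimension.

Let $j$ be the first index such that $\sigma_0,\dots,\sigma_j$ span $E$. For $i\le j$ the induction hypothesis applies to $\zeta_0,\dots,\zeta_i$ and gives $|\zeta_i-\zeta_0|\le cK$. By \eqref{eq:dot},
\[
|\sigma_i\cdot\zeta_0|\le(R^2+Rc)K\qquad(0\le i\le j).
\]
These vectors $\sigma_i$ span $E$, and they are drawn from the finite set of integer vectors of length at most $R$. Hence $|\Pi\zeta_0|\le c'K$, with $c'$ depending only on $R$, $|\Lambda|$ and $c$.

The reversed path also satisfies \eqref{eq:link}, so $|\Pi\zeta_q|\le c'K$ as well. Since $\zeta_q-\zeta_0\in E$, we conclude that $|\zeta_q-\zeta_0|\le2c'K$.
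\end{proof}

\subsection{Proof of Theorem \ref{thm:cone}}\label{sec:proofcone}

Take $m=3k+3$ and $\ell=20m^2$. By reflection we may assume that $X$ lies to the left of $Y$. Let $A,Z,\widetilde X,\widetilde Y$ be given by Proposition \ref{prop:normal}, and put
\[
\widetilde H=D+Z,\qquad\Gamma_t=\big[e^{it\widetilde H}\widetilde Xe^{-it\widetilde H},\widetilde Y\big].
\]
Hermitian matrices satisfy $\|e^{itH_1}-e^{itH_2}\|\le|t|\,\|H_1-H_2\|$, and $\ep^{m-3}=\mu^k$. Therefore
\[
e^A[\tau_t(X),Y]e^{-A}=\Gamma_t+O\big(\mu^k(1+|t|)\big).
\]
Also $\Gamma_t=O(1)$, uniformly in $t$. By \eqref{eq:norm} and the unitary invariance of $\|\cdot\|_\omega$, it suffices to prove that
\begin{equation}\label{eq:goal}
\Prob\big(\{\eta:\Gamma_t|\eta\rangle\ne0\}\big)\le C\ep^{4m}.
\end{equation}

Let $R\ge1$ bound the lengths of the shifts of all words in $\mu Z$, $\widetilde X$ and $\widetilde Y$. Join two configurations if they satisfy the two inequalities in \eqref{eq:link}, and call the connected components of this graph \emph{cells}. By Lemma \ref{lem:path}, every cell has diameter at most $C_0K$. The span of the basis vectors of a cell is invariant under $D$ and under each word of $\mu Z$, because these words are resonant.

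Put $C_1=2C_0+2R$. A \emph{stretch} is an interval of $3m+1$ sites. We call it \emph{bad for $\eta$} if it supports a non-zero integer vector $\sigma$ with
\begin{equation}\label{eq:bad}
|\sigma|\le R,\qquad|\sigma\cdot\eta|\le(R^2+RC_1)K,
\end{equation}
and \emph{good for $\eta$} otherwise.

\begin{lemma}\label{lem:barrier}
If a stretch that is good for $\eta$ lies strictly to the right of all words of $\widetilde X$ and strictly to the left of all words of $\widetilde Y$, then $\Gamma_t|\eta\rangle=0$ for all $t$.
\end{lemma}

\begin{proof}
Write the stretch as $\mathsf S=[y-m,y+2m]$. Obtain $H'$ from $\widetilde H$ by deleting all words that are supported in $\mathsf S$ and have non-zero shift.

We first show that $\widetilde H$ can be replaced by $H'$ in $\Gamma_t|\eta\rangle$. Let $\mathsf B$ be the set of configurations within distance $C_1K$ of $\eta$. If a deleted word, with shift $\sigma$, did not annihilate $|\zeta\rangle$ for some $\zeta\in\mathsf B$, then $|\sigma\cdot\zeta|\le R^2K$ as in \eqref{eq:dot}. This would imply \eqref{eq:bad}, contrary to the assumption on $\mathsf S$. Hence $H'$ and $\widetilde H$ agree on the span of any cell contained in $\mathsf B$. This span is invariant under both, so their exponentials agree on it too. Now
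\[
\Gamma_t|\eta\rangle=e^{it\widetilde H}\widetilde Xe^{-it\widetilde H}\widetilde Y|\eta\rangle-\widetilde Ye^{it\widetilde H}\widetilde Xe^{-it\widetilde H}|\eta\rangle .
\]
Each exponential moves a configuration by at most $C_0K$, and each of $\widetilde X,\widetilde Y$ moves it by at most $R\le RK$. Every cell on which an exponential acts is thus contained in $\mathsf B$, and we obtain
\[
\Gamma_t|\eta\rangle=\big[e^{itH'}\widetilde Xe^{-itH'},\widetilde Y\big]|\eta\rangle .
\]

We next show that this last commutator is zero. The terms of $H'$ are the operators $\hat N_x^2$ and multiples of words, all with supports of diameter at most $m$. Let $H_L$ be the sum of the terms whose support contains a site $x\le y$, and let $H_R=H'-H_L$. Then $H_L$ is supported in $(-\infty,y+m]$ and $H_R$ in $(y,\infty)$.

If a term of $H_L$ and a term of $H_R$ have overlapping supports, they share a site of $(y,y+m]$, so both are supported in $\mathsf S$. By the definition of $H'$, both are then diagonal. Hence $[H_L,H_R]=0$. Since $H_R$ also commutes with $\widetilde X$,
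\[
e^{itH'}\widetilde Xe^{-itH'}=e^{itH_L}\widetilde Xe^{-itH_L}.
\]
The right-hand side commutes with $\widetilde Y$, because $H_L$ and $\widetilde X$ do.
\end{proof}

It remains to estimate the probability of bad stretches. Fix $\sigma\ne0$ and a site $x$ with $\sigma_x\ne0$. Given the other occupation numbers, at most $CK$ values of $\eta_x$ satisfy \eqref{eq:bad}, and each has probability at most $\mu$. Summing over the finitely many $\sigma$, a given stretch is bad with probability at most $C\mu K=C\ep$. This event depends only on the occupation numbers in the stretch, so disjoint stretches are independent.

At least $\ell-2m^2-1\ge4m(3m+1)$ sites lie strictly between the words of $\widetilde X$ and those of $\widetilde Y$. They contain $4m$ disjoint stretches. By Lemma \ref{lem:barrier}, $\Gamma_t|\eta\rangle\ne0$ requires all of them to be bad for $\eta$. This proves \eqref{eq:goal}, and with it Theorem \ref{thm:cone}.\qed

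\section{Proof of Theorem \ref{thm:current}}\label{sec:current}

If $x$ or $x+1$ lies outside $\Z_N$, then $J_x=0$ and we take $U_x=G_x=0$. Otherwise
\[
J_x=i[H_x,H_{x+1}]=ig\,[V_x,\hat N_{x+1}^2+gV_{x+1}].
\]
This is a polynomial of degree at most four in the field operators, so $\mu^2J_x$ is a scaled polynomial in the variables of the sites $x,x+1,x+2$. Given $n$, we set
\[
k=3n+10,\qquad\ell=\ell(k),\qquad T=\mu^{-n-3}.
\]

\subsection{Definition of $U_x$ and $G_x$}

Consider the window $\Lambda_0$, its enlargement $\Lambda$, and the hopping $W$ across its boundary:
\[
\Lambda_0=[x-\ell,\,x+\ell+2]\cap\Z_N,\qquad
\Lambda=[x-\ell-1,\,x+\ell+3]\cap\Z_N,\qquad
W=gV_{x-\ell-1}+gV_{x+\ell+2}.
\]
Define $H_\Lambda$ by \eqref{eq:HLambda}, with $g_y=g$ if $y,y+1\in\Lambda_0$ and $g_y=0$ otherwise. If $Q$ is supported in $\Lambda_0$, then so is $\tau_t(Q)$, and
\begin{equation}\label{eq:split}
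[H,Q]=[H_\Lambda,Q]+[W,Q].
\end{equation}
The energy of the right half of the window,
\[
F=\sum_{y\in\Lambda_0,\ y>x}\big(\hat N_y^2+g_yV_y\big),
\]
is supported in $\Lambda_0$ and satisfies $i[H_\Lambda,F]=J_x$. We define
\begin{equation}\label{eq:U}
U_x=F-\frac1T\int_0^T\tau_t(F)\,\dd t=-\int_0^T\Big(1-\frac tT\Big)\tau_t(J_x)\,\dd t
\end{equation}
and $G_x=\mu^{-n-1}\big(J_x-i[H,U_x]\big)$. Both operators are self-adjoint and supported in $\Lambda$. We have $\omega(U_x)=0$ because $\omega$ is invariant under $\tau_t$, and $\omega(G_x)=0$ because $\mu^{n+1}G_x=i[H,H_{>x}-U_x]$ is a commutator.

\subsection{Bounds on $U_x$ and $G_x$}

As $\omega$ is a product state, the norms can be computed in $\Lambda$. For given $n$ and $g$ there are, up to translation, only finitely many choices of $(\Lambda,\Lambda_0,x)$. The constants below are therefore independent of $N$ and $x$.

Since $\mu^2F$ is a scaled polynomial, \eqref{eq:norm} and \eqref{eq:U} give
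\[
\|U_x\|_\omega\le2\|F\|_\omega\le C\mu^{-2}.
\]
The first expression in \eqref{eq:U} yields $i[H_\Lambda,U_x]=J_x-(\tau_T(F)-F)/T$. Using \eqref{eq:split} and the second expression, we find
\[
\mu^{n+1}G_x=\frac{\tau_T(F)-F}{T}+i\int_0^T\Big(1-\frac tT\Big)\big[W,\tau_t(J_x)\big]\,\dd t .
\]
Each of the two terms of $\mu W$ is a scaled polynomial at distance at least $\ell$ from $\{x,x+1,x+2\}$. Theorem \ref{thm:cone} thus gives $\|[W,\tau_t(J_x)]\|_\omega\le C\mu^{k-3}(1+|t|)$, and so
\[
\mu^{n+1}\|G_x\|_\omega\le C\mu^{-2}T^{-1}+C\mu^{k-3}T^2\le C\mu^{n+1}
\]
by the choice of $k$ and $T$. This proves Theorem \ref{thm:current}.\qed

\subsection{Two remarks}

Neither remark is needed for the theorems as stated.

\paragraph{The size of $U_x$.}
The proof in \cite{BD} records a bound on $\omega(U_x^2)$ that is better than the stated one by a factor $\mu^{1/4}$. Our $U_x$ satisfies $\omega(U_x^2)\le C\mu^{-10/3}$, which is smaller still. To see this, take $A$, $\widetilde H$ and the cells as in Section \ref{sec:proofcone}, and let $y\in\Lambda$.

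A word with shift $\sigma$ satisfies $[\hat N_y,w]=\sigma_yw$, so $e^A\hat N_ye^{-A}=\hat N_y+O(\ep^{-1})$. On each cell $\hat N_y$ is within $C_0K$ of a constant, so $e^{it\widetilde H}\hat N_ye^{-it\widetilde H}=\hat N_y+O(K)$. For $0\le t\le T$, the error in the normal form adds $O(T\mu^{k-1})=O(1)$. Hence $\tau_t(\hat N_y)=\hat N_y+O(K)$. As $\hat N_y$ and $V_y$ are $O(\mu^{-1})$, it follows that $\tau_t(F)-F$ and $U_x$ are $O(K/\mu)=O(\mu^{-5/3})$.

\paragraph{The algebra of observables.}
The operators constructed in \cite{BD} lie in the algebra generated by the field operators and the bounded functions of the $\hat N_y$. To have the same property here, multiply $U_x$ by the projection onto $\sum_{y\in\Lambda_0}\hat N_y\le\mu^{-2}$, and define $G_x$ from it as before. The new $U_x$ is a finite Hermitian matrix on the sites of $\Lambda_0$, so it lies in that algebra, and then so does $G_x$. Its mean is still zero, since $U_x$ is traceless in each block, and its norm has not increased.

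The change in $[H,U_x]$ is $O(\mu^{-4})$, and it annihilates $|\eta\rangle$ unless $\sum_{y\in\Lambda}\eta_y>\mu^{-2}$. By \eqref{eq:norm}, its norm is smaller than any power of $\mu$, so the bound on $G_x$ is preserved.

\section{Proof of Theorem \ref{thm:nekh}}

Integrating the decomposition of Theorem \ref{thm:current} gives
\[
H_{>x}(t)-H_{>x}=U_x(t)-U_x+\mu^{n+1}\int_0^tG_x(s)\,\dd s .
\]
The norm $\|\cdot\|_\omega$ is invariant under the dynamics. For $0\le t\le\mu^{-n}$ we therefore have
\[
\|H_{>x}(t)-H_{>x}\|_\omega\le2\|U_x\|_\omega+\mu\|G_x\|_\omega\le C\mu^{-2},
\]
with $C$ depending only on $n$ and $g$. For $I=\{x_1+1,\dots,x_2\}$ we have $H_I=H_{>x_1}-H_{>x_2}$, and the theorem follows from the triangle inequality.\qed

\end{document}
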